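\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=0.87in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\newenvironment{dem}{\noindent\textit{Proof:} \rm}{\quad\hfill$\square$\medskip}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\lamn}{{\boldsymbol{\lambda}}}
\newcommand{\mun}{{\boldsymbol{\mu}}}
\newcommand{\nun}{{\boldsymbol{\nu}}}
\newcommand{\sg}{{\mathfrak{s}}}
\newcommand{\tg}{{\mathfrak{t}}}
\newcommand{\ug}{{\mathfrak{u}}}
\newcommand{\HC}{{\mathcal{H}}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\un}{\underline}
\newcommand{\ket}[1]{|#1\rangle}
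\newcommand{\gdim}{\dim_v}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Std}{Std}

\begin{document}

\title[Tensor space approach to blob vs Soergel]{Tensor space approach to the blob vs Soergel dimension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Some years ago N. Libedinsky and D. Plaza proved that certain idempotent truncations of the generalized blob algebras have the same graded dimensions as the Hom spaces between Bott-Samelson objects in affine type $A$. We give a short proof of their theorem, for every level and every field, which starts from the defining relations of the blob algebra. A basis of the algebra is found by removing one row of boxes at a time. Both graded dimensions then become the same inner product in tensor space, because two families of operators on that space commute.
\end{abstract}

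\maketitle

\section{Introduction}

\subsection{Two kinds of diagrams}
The blob algebra comes from the work of P. Martin and H. Saleur in statistical mechanics \cite{MS}. P. Martin and D. Woodcock \cite{MW} recognized Kazhdan-Lusztig polynomials of type $\tilde A_1$ in its representation theory. For each level $l$ they defined a \emph{generalized blob algebra}, intended to do the same for $\tilde A_{l-1}$. Nowadays these algebras are presented by KLR diagrams. Kazhdan-Lusztig polynomials and their characteristic $p$ versions are governed by quite different diagrams, those of the Hecke category $\HC$ of B. Elias and G. Williamson \cite{EW}.

Little in the two lists of relations suggests a connection. Nevertheless, N. Libedinsky and D. Plaza \cite{LP} conjectured that they describe the same category, and their main theorem says that the Hom spaces agree as graded vector spaces. Our purpose is to give a simpler proof of that theorem.

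\subsection{The main result}
Fix a field $\Bbbk$ and integers $l\geq 2$, $e$ and $\kappa_1,\dots,\kappa_l$. Put $\kappa_{m+l}=\kappa_m+e$. As in \cite{LP}, the multicharge $\kappa$ is increasing and adjacency-free, that is,
\begin{equation}\label{gap}
\kappa_{m+1}\geq \kappa_m+2\qquad\text{for all } m\in\ZZ .
\end{equation}
In particular $e\geq4$. Let $B_n$ be the corresponding generalized blob algebra on $n$ strings, and let $P_1^l(n)$ be the set of $\lamn\in\ZZ_{\geq0}^l$ with coordinate sum $n$. Each $\lamn$ gives an idempotent $e(\bi^\lamn)\in B_n$. It is also a point in an alcove geometry for the affine Weyl group $W$ of type $\tilde A_{l-1}$. When this point is regular it determines a word $\un{w}_\lamn$ in the simple reflections. All these definitions are recalled below.

\begin{teo}[Libedinsky-Plaza]\label{main}
If $\lamn,\mun\in P_1^l(n)$ are regular and lie in the same $W$-orbit, then
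\[
e(\bi^\mun)B_ne(\bi^\lamn)\;\cong\;\Bbbk\otimes_R\Hom_\HC\big(BS(\un w_\lamn),BS(\un w_\mun)\big)
\]
as graded vector spaces.
\end{teo}

For $\Bbbk=\mathbb F_p$ this gives \cite[Theorem 1.3]{LP}. In Section \ref{final} we also obtain the version in which $\lamn$ and $\mun$ have different sizes \cite[Theorem 4.11]{LP}.

\subsection{Earlier proofs}
Besides the double leaves basis of $\HC$, the proof in \cite{LP} has three ingredients. The first is C. Bowman's graded cellular basis of $B_n$, which was obtained from diagrammatic Cherednik algebras \cite{Bow}. The second is due to C. Bowman, A. Cox and L. Speyer \cite{BCS}, who describe all the tableaux with residue sequence $\bi^\lamn$ as folded paths and match their degrees with Soergel's algorithm. The third is a study of the hyperplanes and alcoves along a distinguished path.

D. Lobos and S. Ryom-Hansen \cite{LRH} constructed the basis in another way. They use an induction on the dominance order and a theory of Garnir tableaux for spanning, and the Brundan-Kleshchev isomorphism for linear independence. A more general construction was given by Bowman, Cox, A. Hazi and D. Michailidis \cite{BCHM}. Building on it, Bowman, Cox and Hazi \cite{BCH} proved the whole categorical conjecture by checking the relations of $\HC$ on KLR diagrams. Their result is much stronger than Theorem \ref{main}, and its proof is much longer.

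\subsection{About this proof}
We use no result from the papers just discussed. Apart from basic facts on affine permutations, we quote the double leaves theorem, and the usual spanning set and polynomial representation of a KLR algebra. The rest comes from three observations.
\begin{enumerate}
\item In any quotient of $B_n$, the strings to the right of a maximal first row satisfy the blob relations again. This gives a spanning set, with no need for an order on multipartitions.
\item Evaluating the polynomial representation at finitely many points shows that this set is a basis.
\item Adding a box of a given residue is an operator on tensor space which commutes with the Hecke algebra. We can therefore follow a single weakly increasing sequence in place of all the folded paths. Each box then contributes either $1$ or a Kazhdan-Lusztig generator.
\end{enumerate}
A reader who takes the basis for granted, as is done in \cite{LP}, needs only (3) and may skip Sections \ref{rows} and \ref{evaluation}.

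These ideas have antecedents. The local moves in (1), and the elimination of non-standard tableaux through vanishing idempotents, follow \cite{LRH,BCHM}. What we add there is the row removal lemma, which replaces their inductions. Step (2) is a simple case of the seminormal deformation method of J. Hu and A. Mathas \cite{HM}, see also \cite{EM}. The commutation in (3) is M. Jimbo's Schur-Weyl duality \cite{Jim} in its affine form, whose relation with Kazhdan-Lusztig theory is developed in \cite{FKK,VV}. We check the piece that we need. The principle that adding boxes imitates wall-crossing appears in \cite{GW,BCS,RW}.

We do not reprove the equivalence of \cite{BCH}, nor the separate result of \cite{LP} on decomposition numbers for $l=2$.

\subsection{Organization of the paper}
Section \ref{hecke} recalls the dimension formula on the Hecke side. Section \ref{blob} constructs the basis of $B_n$. Section \ref{alcove} contains the calculation in tensor space, and Section \ref{final} concludes.

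\section{Graded dimensions via Soergel calculus}\label{hecke}

\subsection{The Hecke algebra}
For $j\in\ZZ$, let $s_j$ be the permutation of $\ZZ$ that exchanges $j+bl$ and $j+1+bl$ for all $b\in\ZZ$. It depends only on $j$ modulo $l$. These permutations are the Coxeter generators of $W$, and $s_jw>w$ if and only if $w^{-1}(j)<w^{-1}(j+1)$ \cite[\S8.3]{BB}. The Hecke algebra $H$ has a standard $\ZZ[v^{\pm1}]$-basis $\{H_w\}_{w\in W}$, on which $\un H_{s_j}=H_{s_j}+v$ acts by
\begin{equation}\label{mult}
\un H_{s_j}H_w=\begin{cases}H_{s_jw}+vH_w&\text{if }w^{-1}(j)<w^{-1}(j+1),\\ H_{s_jw}+v^{-1}H_w&\text{otherwise.}\end{cases}
\end{equation}
For a word $\un w=s_{j_1}\cdots s_{j_q}$ put $\un H_{\un w}=\un H_{s_{j_1}}\cdots\un H_{s_{j_q}}$. Let $(\,,\,)$ be the $\ZZ[v^{\pm1}]$-bilinear form on $H$ for which the standard basis is orthonormal.

\subsection{Double leaves}
Let $\HC$ be the diagrammatic Hecke category of a realization of $W$ over $\Bbbk$, with polynomial ring $R$ and Bott-Samelson objects $BS(\un w)$. As in \cite{LP}, the realization is required to be balanced and Demazure surjective.\footnote{For $l=2$ in characteristic $2$ the roots of the Cartan matrix realization vanish. In that case one takes a larger realization, or the version of $\HC$ in \cite{Haz}, which has a double leaves basis for every realization.} We write $\gdim M=\sum_d(\dim M_d)v^d$. The only property of $\HC$ that we need is the double leaves theorem of Libedinsky and Elias-Williamson, combined with Deodhar's defect formula (\cite{Lib}, \cite[\S2.4 and \S6]{EW}). It says that Hom spaces between Bott-Samelson objects are graded free over $R$, with
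\begin{equation}\label{hom}
\gdim\,\Bbbk\otimes_R\Hom_\HC\big(BS(\un x),BS(\un y)\big)=(\un H_{\un x},\un H_{\un y}).
\end{equation}

\section{Generalized blob algebras have a tableau basis}\label{blob}

\subsection{Generators and relations}
Let $I=\ZZ/e\ZZ$. Two residues are \emph{distant} if their difference is not $0$ or $\pm1$. Write $\sigma_k=(k,k+1)\in\mathfrak S_n$. The KLR algebra $\RC_n$ is generated by orthogonal idempotents $e(\bi)$, $\bi\in I^n$, with sum $1$, by dots $y_1,\dots,y_n$ and by crossings $\psi_1,\dots,\psi_{n-1}$. The dots commute with each other and with the idempotents. The crossing $\psi_k$ commutes with $y_j$ for $j\neq k,k+1$ and with $\psi_j$ for $|j-k|>1$. Moreover $\psi_ke(\bi)=e(\sigma_k\bi)\psi_k$ and
\begin{align}
(y_k\psi_k-\psi_ky_{k+1})e(\bi)&=(\psi_ky_k-y_{k+1}\psi_k)e(\bi)=\delta_{i_k,i_{k+1}}e(\bi),\label{dot}\\
\psi_k^2e(\bi)&=\begin{cases}0&\text{if }i_k=i_{k+1},\\ \pm(y_k-y_{k+1})e(\bi)&\text{if }i_k=i_{k+1}\pm1,\\ e(\bi)&\text{otherwise,}\end{cases}\label{quad}\\
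(\psi_k\psi_{k+1}\psi_k-\psi_{k+1}\psi_k\psi_{k+1})e(\bi)&=\begin{cases}\pm e(\bi)&\text{if }i_k=i_{k+2}=i_{k+1}\pm1,\\ 0&\text{otherwise.}\end{cases}\label{braid}
\end{align}
Idempotents have degree $0$, dots have degree $2$, and $\psi_ke(\bi)$ has degree $-2$, $1$, $0$ in the three cases of \eqref{quad}. Let $*$ be the anti-involution that fixes the generators.

We use two standard facts (\cite[\S2.3]{KL}, \cite[\S3.2]{Rou}), written here with the signs of \cite{LP}.
\begin{itemize}
\item[(F1)] Choose any reduced expression for each $w\in\mathfrak S_n$, and let $\psi_w$ be the corresponding product of crossings. Then $\RC_ne(\bi)=\sum_w\psi_w\,\Bbbk[y_1,\dots,y_n]\,e(\bi)$.
\item[(F2)] $\RC_n$ acts on families of polynomials $f(\bi,\by)$, where $\bi\in I^n$ and $\by=(y_1,\dots,y_n)$. The idempotents act as projections, the dots act by multiplication, and
\[
(\psi_kf)(\bi,\by)=\begin{cases}\big(f(\bi,\by)-f(\bi,\sigma_k\by)\big)/(y_k-y_{k+1})&\text{if }i_{k+1}=i_k,\\ (y_k-y_{k+1})f(\sigma_k\bi,\sigma_k\by)&\text{if }i_{k+1}=i_k-1,\\ f(\sigma_k\bi,\sigma_k\by)&\text{otherwise.}\end{cases}
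\]
\end{itemize}

For a word $\bj$ in $I$ of any length, let $e(\bj)$ be the sum of the $e(\bi)$ such that $\bi$ begins with $\bj$. If $K\subseteq I$ is a set of pairwise distant residues, let $B_n(K)$ be the quotient of $\RC_n$ by the relations
\begin{equation}\label{rel}
e(a)=0\ \ (a\notin K),\qquad y_1=0,\qquad e(a,a+1)=0\ \ (a\in I).
\end{equation}
We put $B_0(K)=\Bbbk$. The \emph{generalized blob algebra} is $B_n=B_n(\{\kappa_1,\dots,\kappa_l\})$.

\subsection{One-column tableaux}
We draw $\lamn=(\lambda_1,\dots,\lambda_l)\in P_1^l(n)$ as $l$ columns, with boxes $(r,m)$ for $1\leq r\leq\lambda_m$. The box $(r,m)$ has \emph{content} $\kappa_m+1-r$, and its \emph{residue} is the content modulo $e$. The \emph{reading order} goes through the rows from top to bottom, and through each row from left to right.

A \emph{tableau} $\tg$ numbers the boxes from $1$ to $n$, and $\bi^\tg\in I^n$ lists their residues in that order. The tableau is \emph{standard} if it increases down each column. We write $\Std(\lamn)$ for the set of standard tableaux. Let $\tg^\lamn$ be the numbering in reading order and put $\bi^\lamn=\bi^{\tg^\lamn}$. Define $d_\tg\in\mathfrak S_n$ by $d_\tg\tg^\lamn=\tg$. Choose a reduced expression for it, and set
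\[
\psi_\tg=\psi_{d_\tg}e(\bi^\lamn)=e(\bi^\tg)\psi_{d_\tg},\qquad \deg\tg=\deg\psi_\tg .
\]
The crossings of $\psi_\tg$ correspond to the \emph{inversions} of $\tg$, that is, to the pairs of boxes that $\tg$ numbers against the reading order.

\begin{teo}\label{basis}
The elements $\psi_\sg\psi_\tg^*$, with $\lamn\in P_1^l(n)$ and $\sg,\tg\in\Std(\lamn)$, form a basis of $B_n$.
\end{teo}

This is the basis of \cite{Bow,LRH}. We prove the theorem in the next two subsections.

\subsection{Removing a row}\label{rows}
By \eqref{dot} and \eqref{quad}, a crossing of distant residues is invertible and lets dots through. So, in order to prove that a (dotted) idempotent vanishes, we may \emph{slide} distant letters past each other. We use a subset of $K$ also as a word, listing its elements in some order. By sliding, the order does not affect vanishing.

\begin{lem}\label{vanish}
Let $D\subseteq K$. In $B_n(K)$ we have $e(D,a)=0$ unless $a\in(K\setminus D)\cup(D-1)$. In particular, $e(D,c-1)=0$ for $c\in K\setminus D$.
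\end{lem}

\begin{dem}
Let $\varepsilon=e(d,d)$ with $d\in I$. As $y_1=0$, relation \eqref{dot} gives $\varepsilon=-y_2\psi_1\varepsilon=-\psi_1y_2\varepsilon$. Hence $\varepsilon=\varepsilon^2=y_2\psi_1^2y_2\varepsilon=0$.

Now let $a\notin(K\setminus D)\cup(D-1)$. Then $a$ is distant from all the letters of $D$ except at most one letter $d$, for which $a\in\{d,d+1\}$. If there is such a $d$, slide $d$ and $a$ to the first two places and use $e(d,d)=e(d,d+1)=0$. If there is none, then $a\notin K$, and we slide $a$ to the first place.
\end{dem}

\begin{lem}\label{row}
Let $A$ be a non-zero quotient of $B_n(K)$, with $n\geq1$. Let $C\subseteq K$ be maximal such that $e(C)\neq0$ in $A$, and put $k=|C|$. Then $k\geq1$ and $y_je(C)=0$ for $j\leq k$. Moreover, adding $k$ strings labelled by $C$ on the left defines a unital homomorphism
\[
B_{n-k}(C-1)\longrightarrow e(C)Ae(C).
\]
\end{lem}

\begin{dem}
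We have $k\geq1$ because $1=\sum_{a\in K}e(a)$. Sliding the $j$-th letter to the first place gives $y_je(C)=0$. It remains to check the three relations \eqref{rel} for $C-1$, assuming $k<n$.

By Lemma \ref{vanish} and the maximality of $C$, we have $e(C,a)=0$ for $a\notin C-1$. This is the first relation. For the other two we may thus assume that the letter after $C$ is $c-1$ with $c\in C$. After sliding, $C$ is a word $(D,c)$. Lemma \ref{vanish} gives $e(D,c-1)=0$ and $e(D,c,c)=0$. By \eqref{quad},
\[
(y_k-y_{k+1})\,e(D,c,c-1)=\psi_k\,e(D,c-1,c)\,\psi_k=0 .
\]
Since $y_ke(C)=0$, this proves the second relation. By \eqref{braid}, $e(D,c,c-1,c)$ is a difference of two products, which factor through $e(D,c-1,c,c)=0$ and $e(D,c,c,c-1)=0$ respectively. This proves the third.
\end{dem}

\begin{pro}\label{span}
Let $A$ be a non-zero quotient of $B_n$. There is $\lamn\in P_1^l(n)$ such that $Ae(\bi^\lamn)$ is non-zero and is spanned by $\{\psi_\tg\mid\tg\in\Std(\lamn)\}$.
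\end{pro}

\begin{dem}
Apply Lemma \ref{row} to $A$, then to the image of the homomorphism it provides, and so on until no strings are left. We obtain sets $C_1\subseteq\{\kappa_1,\dots,\kappa_l\}$ and $C_{r+1}\subseteq C_r-1$ of total size $n$. They are the sets of residues in the rows of some $\lamn\in P_1^l(n)$. By construction $e(\bi^\lamn)\neq0$ in $A$, and every dot kills it. By (F1), $Ae(\bi^\lamn)$ is spanned by the $\psi_\tg$, where $\tg$ runs over all tableaux of shape $\lamn$. It is enough to show that, for non-standard $\tg$, some choice of reduced expression gives $\psi_\tg=0$.

Suppose that $\tg(r+1,m)<\tg(r,m)$. Call a box \emph{early} if it lies above row $r$ or if its entry is at most $\tg(r+1,m)$. Let $\ug$ be the tableau that numbers first the early boxes and then the others, each group in reading order. An inversion of $\ug$ consists of a box that is not early, followed in reading order by an early one. Neither lies above row $r$, so this pair is also an inversion of $\tg$. Therefore $d_\tg$ has a reduced expression that ends with one for $d_\ug$. With this choice $\psi_\tg$ factors through $e(\bi^\ug)$.

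Let $c$ be the residue of $(r,m)$. The word $\bi^\ug$ begins with $(C_1,\dots,C_{r-1},D,E)$, where $D\subseteq C_r\setminus\{c\}$ and $c-1\in E\subseteq C_{r+1}$. Slide $c-1$ to the beginning of $E$. Lemma \ref{vanish}, applied after the first $r-1$ rows have been removed, gives $e(\bi^\ug)=0$.
\end{dem}

We deduce that the elements of Theorem \ref{basis} span. Among the ideals of $B_n$ that are generated by some of the $e(\bi^\mun)$ and lie in the span of these elements, take a maximal one $J$. It is stable under $*$. If $A=B_n/J$ were non-zero, Proposition \ref{span} would give a non-zero ideal $Ae(\bi^\lamn)A=Ae(\bi^\lamn)\,(Ae(\bi^\lamn))^*$ spanned by elements $\psi_\sg\psi_\tg^*$. This contradicts the maximality of $J$.

\subsection{Evaluating polynomials}\label{evaluation}
The next inequality completes the proof of Theorem \ref{basis}.

\begin{pro}
We have $\dim B_n\geq\sum_{\lamn\in P_1^l(n)}|\Std(\lamn)|^2$.
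\end{pro}

\begin{dem}
After extending scalars we can choose distinct $x_1,\dots,x_l\in\Bbbk$. A standard tableau $\tg$ is determined by the word $(m_1,\dots,m_n)$, where $m_k$ is the column containing $k$. For $f$ as in (F2), put
\[
f(\tg)=f\big(\bi^\tg,(x_{m_1},\dots,x_{m_n})\big).
\]
By interpolation, every function on the set of standard tableaux with $n$ boxes arises in this way. If $m_k=m_{k+1}$, then $i^\tg_{k+1}=i^\tg_k-1$ and $(\psi_kf)(\tg)=0$. Otherwise $\sigma_k\tg$ is standard, and $(\psi_kf)(\tg)$ is a linear combination of $f(\tg)$ and $f(\sigma_k\tg)$ in which the second coefficient is non-zero. So the action descends to functions on tableaux, and we get a homomorphism
\[
\pi:\RC_n\longrightarrow B':=\prod_{\lamn\in P_1^l(n)}\End\big(\Bbbk^{\Std(\lamn)}\big).
\]
Polynomials in the dots give all the diagonal matrices. The crossings then give the matrix units joining $\tg$ and $\sigma_k\tg$. Any two standard tableaux of the same shape are connected by such exchanges, so $\pi$ is onto.

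The kernel of $\pi$ contains $e(a)$ for $a\notin\{\kappa_1,\dots,\kappa_l\}$, all the $e(a,a+1)$, and $y_1-\sum_{m=1}^lx_me(\kappa_m)$. The top degree terms of these elements are the relations \eqref{rel}. Filter $B'$ by the images of the subspaces $(\RC_n)_{\leq d}$, which are zero for $d\ll0$ by (F1). The associated graded algebra has the same dimension as $B'$. It is a quotient of $\RC_n$ in which \eqref{rel} holds, hence a quotient of $B_n$.
\end{dem}

\section{Alcove geometry in tensor space}\label{alcove}

\subsection{Alcoves and periodic sequences}
Let $Z$ be the set of maps $z:\ZZ\to\ZZ$ with $z(m+l)=z(m)+e$. The group $W$ acts on it by $wz=z\circ w^{-1}$. We repeat the columns of $\lamn$ periodically, so that $\lambda_{m+l}=\lambda_m$. Each box $(r,m)$ then has \emph{translates} $(r,m+bl)$, whose contents differ by multiples of $e$. We encode $\lamn$ by the contents of its addable boxes:
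\[
z_\lamn\in Z,\qquad z_\lamn(m)=\kappa_m-\lambda_m .
\]
The empty shape corresponds to $\kappa$.

In these coordinates the hyperplane $\lambda_i-\lambda_j=\kappa_i-\kappa_j+be$ of \cite[\S4.1]{LP} is $z(j)=z(i+bl)$. The reflection in a hyperplane $z(m')=z(m)$ exchanges $m'$ and $m$, together with their translates. The fundamental alcove is given by the condition that $z$ be strictly increasing, and $s_j$ is the reflection in its wall $z(j)=z(j+1)$. Thus $\lamn$ is \emph{regular} if $z_\lamn$ is injective, and then $w_\lamn\in W$ is the element for which $w_\lamn^{-1}z_\lamn$ is increasing. In \cite{LP} points are taken modulo $(1,\dots,1)$. This makes no difference for shapes of the same size, since $W$ preserves $z(1)+\dots+z(l)$.

\subsection{Two commuting families of operators}
\emph{Tensor space} is the free $\ZZ[v^{\pm1}]$-module $V$ with basis $\{\ket z\}_{z\in Z}$. We give it the bilinear form for which this basis is orthonormal. Let $\epsilon_m$ be the indicator function of $m+l\ZZ$. For $j,a\in\ZZ$ define
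\[
T_j\ket z=\begin{cases}\ket{s_jz}+v\ket z&\text{if }z(j)<z(j+1),\\ (v+v^{-1})\ket z&\text{if }z(j)=z(j+1),\\ \ket{s_jz}+v^{-1}\ket z&\text{if }z(j)>z(j+1),\end{cases}
\qquad
F_a\ket z=\sum_{m\in z^{-1}(a)}v^{N(z,m)}\ket{z-\epsilon_m},
\]
where
\[
N(z,m)=\#\{m'>m\mid z(m')=z(m)\}-\#\{m'>m\mid z(m')=z(m)-1\}.
\]
The fibres of $z$ are finite, so this makes sense. The operator $T_j$ depends only on $j$ modulo $l$. The operator $F_a$ depends only on $a$ modulo $e$, and it adds a box of residue $a$ in all possible ways. For $\bi\in I^n$ we put $F_{\bi}=F_{i_n}\cdots F_{i_1}$.

\begin{lem}\label{commute}
We have $F_aT_j=T_jF_a$ for all $a$ and $j$.
\end{lem}

\begin{dem}
Write $F_a=\sum_mF_{a,m}$, where $F_{a,m}\ket z$ is the term indexed by $m$, and is zero if $z(m)\neq a$. If $s_j$ fixes $m$, then $N(s_jz,m)=N(z,m)$, and $F_{a,m}$ does not alter $z(j)$ or $z(j+1)$. So $F_{a,m}$ commutes with $T_j$.

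The other indices form the translates of the pair $\{j,j+1\}$. As $T_j=T_{j+l}$, it suffices to treat $F_{a,j}+F_{a,j+1}$. The positions $m'>j+1$ contribute a common power of $v$ to both terms, which is the same for $z$ and for $s_jz$. Discard this factor, call the resulting operator $f$, and record only the two entries in positions $j$ and $j+1$.

If one of these entries is not in $\{a-1,a\}$, then $f$ either gives zero or replaces the only $a$ by $a-1$. This preserves the order of the two entries, so it commutes with $T_j$. Otherwise, write $0$ for $a-1$ and $1$ for $a$. We have
\[
f\ket{11}=\ket{10}+v\ket{01},\qquad f\ket{10}=v^{-1}\ket{00},\qquad f\ket{01}=\ket{00},\qquad f\ket{00}=0 .
\]
On these four vectors, both $fT_j$ and $T_jf$ are equal to $(v+v^{-1})f$.
\end{dem}

\subsection{Graded dimensions as inner products}

\begin{pro}\label{inner}
For all $\bi,\bj\in I^n$ we have $\gdim e(\bj)B_ne(\bi)=\big(F_{\bi}\ket\kappa,F_{\bj}\ket\kappa\big)$.
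\end{pro}

\begin{dem}
The element $\psi_\sg\psi_\tg^*$ lies in $e(\bi^\sg)B_ne(\bi^\tg)$ and has degree $\deg\sg+\deg\tg$. By Theorem \ref{basis}, it is enough to show that
\[
F_{\bi}\ket\kappa=\sum_{\nun\in P_1^l(n)}\ \sum_{\tg\in\Std(\nun),\ \bi^\tg=\bi}v^{\deg\tg}\ket{z_\nun}.
\]
Expanding the left-hand side gives one term for each such $\tg$, so only the exponents have to be compared. Fix a box $(r,m)$ of $\tg$, of content $a$, and let $z$ encode the shape formed by the boxes with smaller entries. We claim that the inversions between $(r,m)$ and these boxes have total degree $N(z,m)$. Summing over $(r,m)$ then finishes the proof.

Only boxes of residue $a+1$, $a$ or $a-1$ matter, and their crossings with $(r,m)$ have degrees $1$, $-2$ and $1$. Replace such a box by its unique translate $(r',m')$ of content $a+1$, $a$ or $a-1$. Then $r'-r$ differs from $\kappa_{m'}-\kappa_m$ by at most one. By \eqref{gap}, we have $r'>r$ if $m'>m$, and $r'<r$ if $m'<m$. If $m'=m$, then $r'<r$ because $\tg$ is standard. So we have an inversion exactly when $m'>m$.

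The contents in a column $m'>m$ decrease one at a time from $\kappa_{m'}>a+1$ to $z(m')+1$. This column therefore contributes $1$ if $z(m')=a$, and $1-2=-1$ if $z(m')=a-1$. In the remaining cases it contains none or all of the three contents, and contributes $0$. The total is $N(z,m)$.
\end{dem}

\subsection{The principal expression}
Let $\lamn\in P_1^l(n)$ be regular. Its \emph{path} is the sequence $\kappa=z_0,z_1,\dots,z_n=z_\lamn$ obtained by adding the boxes in reading order. Step $k$ \emph{enters} a hyperplane if $z_k$ lies on it and $z_{k-1}$ does not. It \emph{leaves} the hyperplane in the opposite situation.

\begin{lem}\label{ties}
\begin{enumerate}
\item Suppose that $z_k(m')=z_k(m)$ with $m'<m$, and let $r$ be the height of column $m$ at time $k$. Then the path entered this hyperplane by adding the box $(r,m)$, and it leaves it by adding the box $(r+1,m)$.
\item No $z_k$ takes the same value three times.
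\item Each step enters at most one hyperplane, and the hyperplanes are left in the order in which they are entered.
\end{enumerate}
\end{lem}

\begin{dem}
In (1), column $m'$ has height $r-(\kappa_m-\kappa_{m'})\leq r-2$ at time $k$. Boxes are added row by row, so column $m'$ was complete before $(r,m)$ was added. Column $m$ is not complete at time $k$, since $\lamn$ is regular. This proves (1). If three columns had the same value, the middle one would be both complete and incomplete. This proves (2). Two hyperplanes entered at the same step would give such a triple. The last assertion follows from (1), since moving boxes one row down preserves the reading order.
\end{dem}

\begin{defi}\label{principal}\rm
Let $\rho_1,\dots,\rho_q$ be the reflections in the hyperplanes entered by the path, in order. Following \cite[\S4.4]{LP}, the \emph{principal expression} $\un w_\lamn=s_{j_1}\cdots s_{j_q}$ is the word determined by
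\[
s_{j_1}\cdots s_{j_b}=\rho_b\cdots\rho_1\qquad\text{for }1\leq b\leq q .
\]
\end{defi}

The next proof shows in particular that such a word exists.

\begin{pro}\label{key}
If $\lamn$ is regular, then $F_{\bi^\lamn}\ket\kappa=T_{j_1}\cdots T_{j_q}\ket{w_\lamn^{-1}z_\lamn}$.
\end{pro}

\begin{dem}
At time $k$, sort the columns by increasing value of $z_k$, breaking ties by increasing index. We construct $w_k\in W$ such that $\dots,w_k(0),w_k(1),\dots$ is the sorted list, starting with $w_0=1$. Then $\bar z_k:=w_k^{-1}z_k$ is weakly increasing.

Suppose that step $k$ lowers the value of column $m$ from $a$ to $a-1$. By Lemma \ref{ties}(1), a column that is tied with $m$ just before or just after this step has index smaller than $m$. So in the sorted list $m$ remains after any column of value $a-1$, and it moves in front of any other column of value $a$. By Lemma \ref{ties}(2) there are two cases.

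\smallskip
\textbf{Case A: no other column has value $a$.} The list does not change, and $w_k=w_{k-1}$. The value $a$ occurs once in $\bar z_{k-1}$, and $a-1$ does not occur to its right. Hence
\[
F_a\ket{\bar z_{k-1}}=\ket{\bar z_k}.
\]

\textbf{Case B: exactly one other column $m'$ has value $a$.} The step leaves the hyperplane $z(m')=z(m)$. Let $\rho$ be its reflection. For some $j$ we have $m'=w_{k-1}(j)$ and $m=w_{k-1}(j+1)$, so $w_k=w_{k-1}s_j=\rho w_{k-1}$. In positions $j$ and $j+1$, the entries of $\bar z_{k-1}$ are $(a,a)$ and those of $\bar z_k$ are $(a-1,a)$. Hence
\[
F_a\ket{\bar z_{k-1}}=\ket{s_j\bar z_k}+v\ket{\bar z_k}=T_j\ket{\bar z_k}.
\]

By Lemma \ref{ties}(3), the reflections met in Case B are $\rho_1,\dots,\rho_q$, in this order. The equalities $w_k=w_{k-1}s_j=\rho w_{k-1}$ then show that the corresponding $s_j$ spell $\un w_\lamn$. Also $w_n=w_\lamn$. Now apply the two displayed formulas for $k=1,\dots,n$, using Lemma \ref{commute} to move each $F_a$ past the operators $T_j$ already produced.
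\end{dem}

\begin{exa}\rm
Take $e=8$, $\kappa=(0,2,4,6)$ and $\lamn=(1,13,1,8)$, the running example of \cite{LP}. Case B occurs at six of the $23$ steps:
\[
\begin{array}{c|c|c}
k&(\bar z_{k-1}(1),\dots,\bar z_{k-1}(4))&j\\ \hline
9&(-1,-1,3,3)&1\\
10&(-2,-1,3,3)&3\\
17&(-5,-1,-1,3)&0\\
18&(-5,-1,-1,2)&2\\
22&(-5,-2,-1,-1)&3\\
23&(-5,-2,-2,-1)&2
\end{array}
\]
Thus $\un w_\lamn=s_1s_3s_0s_2s_3s_2$, in agreement with \cite{LP}. The single expression $T_1T_3T_0T_2T_3T_2\ket{{-5},-3,-2,-1}$ records the shapes and degrees of all $64$ standard tableaux with residue sequence $\bi^\lamn$.
\end{exa}

\section{Proof of the main theorem}\label{final}

Theorem \ref{main} is the case $b=0$ of the following statement.

\begin{teo}
Let $\lamn\in P_1^l(n)$ be regular and let $b\geq0$. Put $n'=n+bl$ and $\lamn'=\lamn+(b,\dots,b)$. If $\mun\in P_1^l(n')$ lies in the orbit of $\lamn'$, then
\[
e(\bi^\mun)B_{n'}e(\bi^{\lamn'})\;\cong\;\Bbbk\otimes_R\Hom_\HC\big(BS(\un w_\lamn),BS(\un w_\mun)\big)
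\]
as graded vector spaces.
\end{teo}

\begin{dem}
The path of $\lamn'$ begins by adding $b$ full rows. During these steps the heights of the columns differ by at most one, so by \eqref{gap} no hyperplane is met. Afterwards it is the path of $\lamn$ shifted by a constant. Hence $\un w_{\lamn'}=\un w_\lamn$, and we may assume that $b=0$.

Let $\bar z=w_\lamn^{-1}z_\lamn=w_\mun^{-1}z_\mun$ be the strictly increasing element of the orbit. Define a linear map $\Phi:H\to V$ by $\Phi(H_w)=\ket{w\bar z}$. The elements $w\bar z$ are distinct, so $\Phi$ preserves the bilinear forms. Since $\bar z$ is increasing, $(w\bar z)(j)<(w\bar z)(j+1)$ if and only if $w^{-1}(j)<w^{-1}(j+1)$. So \eqref{mult} gives $\Phi(\un H_{s_j}h)=T_j\Phi(h)$ for all $h\in H$. Proposition \ref{key} now reads
\[
F_{\bi^\lamn}\ket\kappa=\Phi(\un H_{\un w_\lamn}),\qquad F_{\bi^\mun}\ket\kappa=\Phi(\un H_{\un w_\mun}).
\]
By Proposition \ref{inner},
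\[
\gdim e(\bi^\mun)B_ne(\bi^\lamn)=\big(F_{\bi^\lamn}\ket\kappa,F_{\bi^\mun}\ket\kappa\big)=(\un H_{\un w_\lamn},\un H_{\un w_\mun}).
\]
By \eqref{hom}, this is the graded dimension of $\Bbbk\otimes_R\Hom_\HC(BS(\un w_\lamn),BS(\un w_\mun))$.
\end{dem}

\begin{thebibliography}{BCHM22}

\bibitem[BB05]{BB}
A.~Bj\"orner and F.~Brenti.
\newblock {\em Combinatorics of Coxeter groups}.
\newblock Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BCH23]{BCH}
C.~Bowman, A.~Cox, and A.~Hazi.
\newblock Path isomorphisms between quiver Hecke and diagrammatic Bott-Samelson endomorphism algebras.
\newblock {\em Adv. Math.}, 429, 2023. arXiv:2005.02825.

\bibitem[BCHM22]{BCHM}
C.~Bowman, A.~Cox, A.~Hazi, and D.~Michailidis.
\newblock Path combinatorics and light leaves for quiver Hecke algebras.
\newblock {\em Math. Z.}, 300, 2022. arXiv:2009.01705.

\bibitem[BCS17]{BCS}
C.~Bowman, A.~Cox, and L.~Speyer.
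\newblock A family of graded decomposition numbers for diagrammatic Cherednik algebras.
\newblock {\em Int. Math. Res. Not.}, 2017(9):2686--2734, 2017.

\bibitem[Bow22]{Bow}
C.~Bowman.
\newblock The many integral graded cellular bases of Hecke algebras of complex reflection groups.
\newblock {\em Amer. J. Math.}, 144(2):437--504, 2022.

\bibitem[EM24]{EM}
A.~Evseev and A.~Mathas.
\newblock Content systems and deformations of cyclotomic KLR algebras of type $A$ and $C$.
\newblock {\em Ann. Represent. Theory}, 1, 2024.

\bibitem[EW16]{EW}
B.~Elias and G.~Williamson.
\newblock Soergel calculus.
\newblock {\em Represent. Theory}, 20:295--374, 2016.

\bibitem[FKK98]{FKK}
I.~Frenkel, M.~Khovanov, and A.~Kirillov, Jr.
\newblock Kazhdan-Lusztig polynomials and canonical basis.
\newblock {\em Transform. Groups}, 3:321--336, 1998.

\bibitem[GW99]{GW}
F.~Goodman and H.~Wenzl.
\newblock Crystal bases of quantum affine algebras and affine Kazhdan-Lusztig polynomials.
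\newblock {\em Int. Math. Res. Not.}, 1999(5):251--275, 1999.

\bibitem[Haz26]{Haz}
A.~Hazi.
\newblock Some remarks on realizations defining diagrammatic Hecke categories.
\newblock Preprint, arXiv:2608.02187, 2026.

\bibitem[HM16]{HM}
J.~Hu and A.~Mathas.
\newblock Seminormal forms and cyclotomic quiver Hecke algebras of type $A$.
\newblock {\em Math. Ann.}, 364:1189--1254, 2016.

\bibitem[Jim86]{Jim}
M.~Jimbo.
\newblock A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang-Baxter equation.
\newblock {\em Lett. Math. Phys.}, 11:247--252, 1986.

\bibitem[KL09]{KL}
M.~Khovanov and A.~D. Lauda.
\newblock A diagrammatic approach to categorification of quantum groups. I.
\newblock {\em Represent. Theory}, 13:309--347, 2009.

\bibitem[Lib15]{Lib}
N.~Libedinsky.
\newblock Light leaves and Lusztig's conjecture.
\newblock {\em Adv. Math.}, 280:772--807, 2015.

\bibitem[LP20]{LP}
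N.~Libedinsky and D.~Plaza.
\newblock Blob algebra approach to modular representation theory.
\newblock {\em Proc. Lond. Math. Soc.}, 121:656--701, 2020. arXiv:1801.07200.

\bibitem[LRH20]{LRH}
D.~Lobos and S.~Ryom-Hansen.
\newblock Graded cellular basis and Jucys-Murphy elements for generalized blob algebras.
\newblock {\em J. Pure Appl. Algebra}, 224(7):106277, 2020.

\bibitem[MS94]{MS}
P.~Martin and H.~Saleur.
\newblock The blob algebra and the periodic Temperley-Lieb algebra.
\newblock {\em Lett. Math. Phys.}, 30(3):189--206, 1994.

\bibitem[MW03]{MW}
P.~Martin and D.~Woodcock.
\newblock Generalized blob algebras and alcove geometry.
\newblock {\em LMS J. Comput. Math.}, 6:249--296, 2003.

\bibitem[Rou08]{Rou}
R.~Rouquier.
\newblock 2-Kac-Moody algebras.
\newblock Preprint, arXiv:0812.5023, 2008.

\bibitem[RW18]{RW}
S.~Riche and G.~Williamson.
\newblock Tilting modules and the $p$-canonical basis.
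\newblock {\em Ast\'erisque}, 397, 2018.

\bibitem[VV99]{VV}
M.~Varagnolo and E.~Vasserot.
\newblock On the decomposition matrices of the quantized Schur algebra.
\newblock {\em Duke Math. J.}, 100:267--297, 1999.

\end{thebibliography}

\end{document}
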